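\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title{Asymptotically optimal multi-qubit states\\ with simple algebraic structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tapiador \emph{et al} searched numerically for highly entangled states of up to eight qubits whose coefficients come from a small fixed set. We show that, for many qubits and for the R\'enyi entropies of order $2\le\alpha\le\infty$, this restriction costs nothing, and we determine the optimum. Over \emph{all} pure states of $n$ qubits, the largest mean entropy of the balanced cuts is $\lfloor n/2\rfloor-\Delta+o(1)$ bits, where $\Delta=0.3992\ldots$ for odd $n$ and $\Delta=0.6338\ldots$ for even $n$. Both constants are given by explicit series, and both are attained by states with coefficients $\pm1$. For even $n$ we also find the optimal entropy summed over all bipartitions, and the largest asymptotic negativity of stabilizer states.
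\end{abstract}

\section{Introduction}

Protocols such as teleportation and secret sharing among many parties call for states that are highly entangled across many bipartitions at once. The bipartitions compete with each other, so it is not obvious how much entanglement a single state can hold, or what the best states look like.

Brown \emph{et al} \cite{Brown} and Borras \emph{et al} \cite{Borras} approached the question by numerical optimisation. Tapiador \emph{et al} \cite{Tapiador} added the requirement that the outcome be easy to write down, with coefficients in a set such as $V_3=\{0,\pm1\}$. They found maximally entangled states of this kind for 5 and 6 qubits. For 7 and 8 qubits they reached total negativities of $152.65$ and $439.30$, against upper bounds of $157.5$ and $504.5$. The cost of the search prevented them from going further.

It is now known that all cuts can be maximally entangled only for 2, 3, 5 and 6 qubits \cite{HS,Scott,HGS}. For 4 qubits, Gour and Wallach \cite{GW} showed that cluster states maximise the mean R\'enyi entropy of order $\alpha\ge2$, and Lewis \cite{Lewis} recently settled every order. Lewis also found, with computer assistance, the 7-qubit states of least mean purity and of greatest mean von Neumann entropy.

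For large systems, the closest work is that of Zhang, Han and Zhang \cite{ZHZ}. They prove that the largest fraction of maximally entangled balanced cuts tends to
\begin{equation}
\prod_{i\ge1}(1-4^{-i})=0.6885\ldots
\end{equation}
for both parities of $n$, and that random self-dual codes over $\F_4$ attain it. They also show that the least mean purity is asymptotically that of a Haar-random state.

\subsection{Motivation}

Neither of the last two results determines the largest mean entropy. The first does not say how much is lost on the imperfect cuts. The second cannot be transferred, since Jensen's inequality points the wrong way. In this work we determine that maximum for every order $\alpha\ge2$, and show that simple states reach it. For integers $s\ge0$ let
\begin{equation}
D_s=\sum_{l\ge1}\frac{(-1)^{l-1}}{4^{\,ls+l(l-1)/2}\,(4^l-1)},
\end{equation}
so that $D_0=0.31691\ldots$ and $D_1=0.08229\ldots$

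\begin{theorem}\label{main}
Let $k=\lfloor n/2\rfloor$ and $2\le\alpha\le\infty$. As $n\to\infty$,
\begin{equation}
\max_{\psi}\ \binom nk^{-1}\sum_{|S|=k}S_\alpha(\rho_S)=
\begin{cases}
k-(D_0+D_1)+o(1), & n \text{ odd},\\
k-2D_0+o(1), & n \text{ even},
\end{cases}
\end{equation}
where the maximum is over all pure $n$-qubit states. One sequence of states, with all coefficients equal to $\pm2^{-n/2}$, attains these values for every such $\alpha$.
\end{theorem}

The states are those of \cite{ZHZ}, and Lemma~\ref{moves} adapts an argument from that paper. Our contribution is the proof that no state has a larger entropy. Most of the work lies in the odd case.

\section{Entanglement measures}

Let $\rho_S$ be the marginal of a pure state on a set $S$ of qubits. The R\'enyi entropy is $S_\alpha(\rho)=(1-\alpha)^{-1}\log_2\Tr\rho^\alpha$. Its limit $S_\infty(\rho)=-\log_2\lambda_{\max}$ is, up to units, one of the measures considered in \cite{Borras,Tapiador}. The entropy is non-increasing in $\alpha$. It is constant in $\alpha$ if $\rho$ is \emph{flat}, i.e.\ proportional to a projector.

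Expanding $\rho_S$ in Pauli strings $\sigma$ gives the normalised purity
\begin{equation}\label{f}
f(S):=2^{|S|}\,\Tr\rho_S^2=\sum_{\mathrm{supp}\,\sigma\subseteq S}\langle\sigma\rangle^2 .
\end{equation}
For $\alpha\ge2$ the \emph{deficit} $|S|-S_\alpha(\rho_S)$ is at least $\log_2f(S)$, with equality for flat marginals. It therefore suffices to minimise the mean of $\log_2f$, provided the minimisers are flat.

By (\ref{f}), $f\ge1$ and $f$ increases with $S$. Complementary marginals have the same purity. Hence
\begin{equation}\label{basic}
f(S^c)=2^{\,n-2|S|}f(S),\qquad f(S)\le f(S\cup\{i\})\le4f(S),
\end{equation}
where the last inequality is monotonicity applied to the complements.

The negativity of a cut is $\frac12[(\Tr\sqrt{\rho_S})^2-1]$. For a flat marginal it equals $\frac12[2^{|S|}/f(S)-1]$. As in \cite{Tapiador}, $E_{\mathrm{NPT}}^{\mathrm{norm}}$ is its sum over all bipartitions, divided by the value that sum would have if every cut were maximally entangled.

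\section{Simple states and their competitors}

\subsection{The simple states}\label{simple}

Identify $\F_4$ with the four Pauli matrices. A subgroup of $\F_4^n$ of order $2^n$ that is self-orthogonal for the trace-Hermitian product labels the stabilizer of a pure state \cite{CRSS}. All marginals of this state are flat, and $f(S)$ is the number of words supported in $S$. Every stabilizer state is equivalent under local unitaries to a graph state \cite{VdN}, whose coefficients are $\pm2^{-n/2}$.

Let $N=2\lceil n/2\rceil$, and let $C\subset\F_4^N$ be a uniformly random Hermitian self-dual linear code. Write $j(T)$ for the $\F_4$-dimension of the subcode supported in $T$. We call the following random state the \emph{code state}.
\begin{enumerate}
\item For even $n$ it is the state labelled by $C$. Then $f(S)=4^{j(S)}$.
\item For odd $n$, call the last coordinate $*$, keep the words with $c_*\in\F_2$, and delete that coordinate. This corresponds to measuring one qubit.
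\end{enumerate}
In the second case, $C=C^\perp$ has no word of weight one, and so no identically zero coordinate. We therefore obtain $2^n$ distinct, mutually orthogonal words. Since $j(S\cup*)-j(S)\in\{0,1\}$,
\begin{equation}\label{oddf}
f(S)=2^{\,j(S)+j(S\cup*)}=\tfrac23\,4^{j(S)}+\tfrac13\,4^{j(S\cup*)} .
\end{equation}
Here $\log_2f(S)$ is odd exactly when some word supported in $S\cup*$ has $c_*\ne0$. Thus \emph{once $\log_2f$ is odd, it stays odd as $S$ grows}.

For $\gamma>0$ define
\begin{equation}
\Theta_s(\gamma)=\sum_{l\ge0}(-1)^l4^{-ls}\prod_{i=0}^{l-1}\frac{1-4^{-\gamma-i}}{4^{i+1}-1}.
\end{equation}

\begin{lemma}\label{code}
Let $|T|=N/2-s$ with $s\ge0$, and let $j=j(T)$. Then $\E j\le4^{-s}$. For fixed $s$ and $N\to\infty$,
\[
\E j\to D_s,\qquad \E\,4^{-\gamma j}\to\Theta_s(\gamma),\qquad \E\,4^{j}\to1+4^{-s}.
\]
\end{lemma}

\begin{proof}
A nondegenerate Hermitian space of dimension $a$ over $\F_4$ has $\nu(a)=\frac12(4^a+(-2)^a)-1$ nonzero isotropic vectors. It has $\prod_{i<l}4^i\nu(a-2i)$ ordered bases of totally isotropic $l$-dimensional subspaces. By Witt's theorem, all such subspaces of $\F_4^N$ are equally likely to lie in $C$. With Gaussian binomials in base 4, this gives
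\[
\E\gb jl=\gb{N/2}{l}\prod_{i<l}\frac{\nu(|T|-2i)}{\nu(N-2i)}
\]
for $2l\le|T|$, and zero otherwise.

Put $g_l=4^{l(l-1)/2}\prod_{i=1}^l(4^i-1)$. The moment tends to $4^{-ls}/g_l$. It is at most $(2\cdot4^{-s})^l/g_l$, because $\nu(a)\le4^a$ always and $\nu(a)\ge4^a/2$ for even $a\ge2$. The case $l=1$ gives the bound on $\E j$ and the limit of $\E\,4^j$.

For the other limits, use the identity $z^j=\sum_l\gb jl\prod_{i<l}(z-4^i)$ at $z=4^{-\gamma}$, and its derivative at $z=1$. In both cases the coefficient of $\gb jl$ is at most $4^{l(l-1)/2}$ in modulus, so dominated convergence applies.
\end{proof}

\subsection{Moving between cuts}

We now consider an arbitrary pure state, and add or remove one uniformly random qubit. Define
\begin{align}
\lambda(S)&=\E_{i\notin S}\frac{f(S\cup\{i\})}{f(S)}-1-\frac{3\cdot2^{\,2|S|-n}}{f(S)},\\
\mu(S)&=\E_{i\in S}\frac{f(S\setminus\{i\})}{f(S)}-\frac14-\frac{3}{4f(S)} .
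\end{align}
Both are essentially non-negative. The deletion argument below is that of \cite[equation (9)]{ZHZ}. We write $x_\pm=\max(\pm x,0)$.

\begin{lemma}\label{moves}
Let $S$ be a uniformly random set of size $m$, with $n/3\le m\le2n/3$. Then $\E\lambda_-$ and $\E\mu_-$ tend to zero as $n\to\infty$, uniformly in $m$ and in the state.
\end{lemma}

\begin{proof}
By (\ref{basic}), $\lambda(S)=4\mu(S^c)$, so it is enough to treat $\mu$. Let $h=\lceil\sqrt n\rceil$ and $\eta=n^{-1/4}$, with $n$ large. Call a Pauli string heavy if its weight exceeds $(\frac34+\eta)(m+h)$. Let $H(S)$ be the contribution of heavy strings to (\ref{f}), and let $M_t\le1$ be the mean of $H/f$ over sets of size $t$.

For $t\le m+h$, a heavy string survives a random deletion with probability at most $\frac14-\eta$. The denominator $f$ drops by a factor of at most 4. Hence $M_{t-1}\le(1-4\eta)M_t$, and $M_m\le(1-4\eta)^h\to0$.

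In a set of size $m$ the identity always survives. Any other string that is not heavy survives with probability at least $\frac14-\eta-h/m$. Therefore $\mu\ge-\eta-h/m-H/(4f)$, and we take the mean.
\end{proof}

\subsection{Bounding procedure}

Put the qubits in uniformly random order. Let $f_s$ be the value of $f$ on the first $\lceil n/2\rceil-s$ of them. Then $f_{s+1}\le f_s\le4f_{s+1}$. We use Lemma~\ref{moves} to pass from a function of $f_s$ to a function of $f_{s+1}$, and so move away from the balanced cut. Far from it, we use only $f\ge1$. We always let $n\to\infty$ before $s\to\infty$, and the $o(1)$ terms from Lemma~\ref{moves} are uniform in the state.

\section{Results}

\subsection{Even numbers of qubits}

Here only additions of a qubit are needed.

\begin{proposition}\label{even}
For even $n$ and fixed $s\ge0$ and $\gamma>0$, every pure state satisfies
\[
\E f_s^{-\gamma}\le\Theta_s(\gamma)+o(1),\qquad \E\log_2f_s\ge2D_s-o(1).
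\]
The code state attains both bounds on average.
\end{proposition}

\begin{proof}
Let $G$ be bounded, convex and decreasing on $[1,\infty)$. For $f\le f'\le4f$,
\[
G(f')\le G(f)-\tfrac13\big(G(f)-G(4f)\big)(f'/f-1).
\]
Lemma~\ref{moves} then gives $\E G(f_q)\le\E(K_qG)(f_{q+1})+o(1)$, where
\[
(K_qG)(f)=G(f)-4^{-q-1}\,\frac{G(f)-G(4f)}{f}.
\]
Set $G_s=f^{-\gamma}$ and $G_{q+1}=K_qG_q$ for $q\ge s$. By induction,
\[
G_q(f)=\sum_l(-1)^l\,e_l\prod_{i<l}(1-4^{-\gamma-i})\,f^{-\gamma-l},
\]
where $e_l$ is the $l$th elementary symmetric polynomial in $4^{-s-1},\dots,4^{-q}$. Note that $e_{l+1}\le e_1e_l\le e_l/3$.

The sums for $-G_q'$ and $G_q''$ alternate and start with a positive term. With $a=\gamma+l$, the ratio of the moduli of consecutive terms is at most
\[
\frac{(a+2)(1-4^{-a})}{3a}\le\frac{2\ln4}{3}<1,
\]
by the inequality $1-e^{-x}\le2x/(2+x)$. So every $G_q$ is convex and decreasing, and $\E f_s^{-\gamma}\le G_q(1)+o(1)$.

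As $q\to\infty$, Euler's identity gives $e_l\uparrow4^{-ls}/\prod_{i=1}^l(4^i-1)$. Thus $G_q(1)\to\Theta_s(\gamma)$, which proves the first bound. For the second, use $\log_2f\ge(1-f^{-\gamma})/(\gamma\ln2)$, and note that $(1-\Theta_s(\gamma))/(\gamma\ln2)\to2D_s$ as $\gamma\to0$. Attainment is Lemma~\ref{code}.
\end{proof}

Some member of the ensemble is at least as good as the average. The case $s=0$ therefore proves Theorem~\ref{main} for even $n$.

\subsection{Odd numbers of qubits}

Now $n=2k+1$, and the balanced cuts are described by $f_1$. We use additions, deletions, and the following consequence of (\ref{basic}):
\begin{equation}\label{reflect}
f_0\text{ has the same distribution as }2f_1 .
\end{equation}
For the step from $f_{s+1}$ to $f_s$, the constant $3\cdot2^{2|S|-n}$ in $\lambda$ equals $d_s=\frac32\,4^{-s}$.

Given functions $V_s,A_s,B_s$ on $[1,\infty)$, define
\begin{align*}
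\Lambda_s(f,f')&=V_s(f')+\tfrac43B_s(f')(1-f/f')-V_s(f)-A_s(f)(f'/f-1),\\
\Phi_s(f)&=V_s(f)+(1-1/f)B_s(f),\\
\Psi_s(f)&=V_s(f)+d_sA_s(f)/f\qquad(s\ge1),\\
\Psi_0(f)&=V_0(f)+d_0A_0(f)/f+\log_2f-V_0(2f).
\end{align*}

\begin{proposition}\label{pot}
There are functions $V_s,A_s,B_s$ $(s\ge0)$, with $A_s,B_s$ bounded and non-negative and $B_0=0$, such that:
\begin{enumerate}
\item[(a)] $\Lambda_s(f,f')\ge0$ for $1\le f\le f'\le4f$. Equality holds if $f=2^\delta$ and $f'=2^{\delta'}$ with integer exponents, unless $\delta$ is odd and $\delta'=\delta+1$.
\item[(b)] $\Psi_s\ge\Phi_{s+1}$, with equality at powers of two.
\item[(c)] For $s\ge1$, $\Phi_s(f)\ge\Phi_s(1)$, and $\Phi_s(2^\delta)\le\Phi_s(1)+2\delta$ for integers $\delta\ge0$.
\end{enumerate}
\end{proposition}

We first deduce the theorem, and then construct the functions.

\subsubsection{Proof of Theorem \ref{main} for odd $n$}

Let $\lambda$ be evaluated on the set defining $f_{s+1}$, and $\mu$ on the set defining $f_s$. Their definitions give, for $s\ge1$,
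\begin{multline}\label{identity}
\E\Phi_s(f_s)-\E\Psi_s(f_{s+1})\\
=\E\Lambda_s(f_{s+1},f_s)+\E[A_s(f_{s+1})\lambda]+\tfrac43\E[B_s(f_s)\mu].
\end{multline}
By (\ref{reflect}), the same holds for $s=0$ with left-hand side $\E\log_2f_1-\E\Psi_0(f_1)$. By (a) and Lemma~\ref{moves}, the right-hand side is at least $-o(1)$. Using (b) and (c), every state satisfies
\begin{equation}\label{lower}
\E\log_2f_1\ge\E\Phi_s(f_s)-o(1)\ge\Phi_s(1)-o(1)
\end{equation}
for each fixed $s\ge1$.

To evaluate this bound, apply (\ref{identity}) to the code state, averaging also over $C$. By (\ref{oddf}), (\ref{reflect}) and Lemma~\ref{code},
\begin{equation}\label{means}
\E\log_2f_1\to D_0+D_1,\qquad \E f_s\to1+2\cdot4^{-s}\quad(s\ge0).
\end{equation}
All $f_s$ are powers of two, and an odd exponent stays odd. So $\Lambda_s$ vanishes, and (b) is an equality.

The other two terms of (\ref{identity}) vanish in the limit. Indeed, by (\ref{means}),
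\[
\E[f_{s+1}\lambda]=\E f_s-\E f_{s+1}-d_s\to0,\qquad
\E[f_s\mu]=\E f_{s+1}-\tfrac14\E f_s-\tfrac34\to0 .
\]
Since $f_{s+1}\lambda_-\le d_s$, the Cauchy--Schwarz inequality and Lemma~\ref{moves} give
\[
\E[f_{s+1}\lambda_-]\le(d_s\,\E f_{s+1}\,\E\lambda_-)^{1/2}\to0.
\]
Hence $\E[f_{s+1}\lambda_+]\to0$ as well, and $\E|\lambda|\to0$. The same argument, with $f_s\mu_-\le\frac34$, gives $\E|\mu|\to0$.

For the code state, then, $\E\Phi_s(f_s)\to D_0+D_1$ for every $s\ge1$. By (c), the inequality $\delta\le2^\delta-1$ and (\ref{means}),
\[
D_0+D_1\le\Phi_s(1)+4^{1-s}.
\]
Insert this in (\ref{lower}) and let $s\to\infty$. Every state has $\E\log_2f_1\ge D_0+D_1-o(1)$, and the code state attains this on average. \qed

\subsubsection{The functions at powers of two}

We use unknowns $u_s(j)$ for $s,j\ge0$, and $v_s(j)$ for $s\ge1$, $j\ge0$. For given $s$ and $j$ we abbreviate
\[
F=4^j,\quad t=4^{-j},\quad u=u_s(j),\quad u'=u_s(j+1),\quad w=w_s(j)=u-u'/4 .
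\]
For $s\ge1$ put $p=4^{-s-j}$, $r=p\,v_s(j)$ and $r'=\frac p4v_s(j+1)$. For $s=0$ put $p=r=r'=0$. Define
\begin{gather}
B_s(1)=0,\qquad B_s(2F)=r,\qquad B_s(4F)=p,\nonumber\\
V_s(2F)-V_s(F)=u-\tfrac23r,\qquad V_s(4F)-V_s(2F)=2u+\tfrac23r-p,\label{V}\\
A_s(f)=\tfrac13\big[V_s(4f)-V_s(f)+B_s(4f)\big],\label{A}
\end{gather}
with $V_0(1)=0$ and $V_{s+1}(1)=\Psi_s(1)$. Thus
\begin{equation}\label{Aval}
A_s(F)=u,\qquad A_s(2F)=\tfrac13\big(2u+u'-p+\tfrac23r+\tfrac13r'\big).
\end{equation}

For a function $G$ let $WG=G(4F)-G(F)$ and $XG=3G(2F)-2G(F)-G(4F)$. The functions $\Phi_{s+1}$ and $\Psi_s$ agree at 1. They agree at all powers of two if $W$ and $X$ take the same values on them for every $j$. Substitution gives, for $s\ge1$,
\begin{align*}
W\Phi_s&=3u-4p+\tfrac{15}4pt,& X\Phi_s&=(1-\tfrac32t)r-p(8-\tfrac{33}4t),\\
W\Psi_s&=3u-p-\tfrac32pw,& X\Psi_s&=p-2r-\tfrac32p\big(w+\tfrac p2-\tfrac r3-\tfrac{r'}6\big),
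\end{align*}
and for $s=0$,
\[
W\Psi_0=2+u-u'-\tfrac32tw,\qquad X\Psi_0=1-(4+\tfrac32t)w .
\]
So we must solve the following system, with $s\ge1$ in the last two lines:
\begin{align}
(4+\tfrac32t)\,w_0(j)&=1+2t-\tfrac{33}{16}t^2-\tfrac t4(1-\tfrac32t)\,v_1(j),\label{e1}\\
3u_1(j)&=2+t-\tfrac{15}{16}t^2+(1-\tfrac32t)\,w_0(j)-\tfrac34u_0(j+1),\label{e2}\\
u_{s+1}(j)&=u_s(j)-p\big(\tfrac12w_s(j)+\tfrac5{16}t\big),\label{e3}\\
(2-\tfrac p2)\,v_s(j)&=3-\tfrac{33}{16}t-\tfrac34p-\tfrac32w_s(j)\nonumber\\
&\qquad-\tfrac14(1-\tfrac32t)\,v_{s+1}(j)+\tfrac p{16}v_s(j+1).\label{e4}
\end{align}

Take any array $v$ with entries in $[0,\frac32]$. Define $w_0$ by (\ref{e1}), then $u_0(j)=\sum_{i\ge0}4^{-i}w_0(j+i)$, then $u_1$ by (\ref{e2}), and the remaining $u_s$ by (\ref{e3}). Substituting $t=1$, $t=\frac14$ and $t\le\frac1{16}$ gives the first three rows of table~\ref{tab}.

\begin{table}[ht]
\centering
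\caption{Bounds valid whenever $0\le v\le3/2$.}\label{tab}
\medskip
\begin{tabular}{lccc}
\hline
 & $j=0$ & $j=1$ & $j\ge2$\\
\hline
$w_0(j)$ & $[0.17,0.205]$ & $[0.3,0.314]$ & $[0.25,0.275]$\\
$u_0(j)$ & $[0.26,0.31]$ & $[0.38,0.41]$ & $[0.33,0.37]$\\
$u_1(j)$ & $[0.55,0.57]$ & $[0.65,0.72]$ & $[0.65,0.72]$\\
$u_s(j)$, $s\ge1$ & $[0.37,0.57]$ & $[0.6,0.72]$ & $[0.6,0.72]$\\
$w_s(j)$, $s\ge1$ & $[0.19,0.42]$ & $[0.42,0.57]$ & $[0.42,0.57]$\\
\hline
\end{tabular}
\end{table}

The last two rows follow by induction on $s$. The fourth row implies the fifth. Given the fifth, the decrements in (\ref{e3}) are positive, and their sum over $s$ is at most $\frac13(0.21+\frac5{16})<0.18$ for $j=0$ and at most $\frac1{12}(0.285+\frac5{64})<0.05$ for $j\ge1$.

The right-hand side of (\ref{e4}) now lies in $[0.12,0.87]$ for $j=0$, and in $[1.2,2.4]$ for $j\ge1$. Dividing it by $2-p/2\ge\frac{15}8$ gives a new array with entries in $[0,\frac32]$, and in $[0,\frac12]$ for $j=0$. This map of arrays is continuous in the product topology. By the Schauder--Tychonoff theorem it has a fixed point, which solves (\ref{e1})--(\ref{e4}). This proves the equality in (b).

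Write $y=4^{-s}$. For $s\ge1$, the table and (\ref{Aval}) give, at powers of two,
\begin{equation}\label{bounds}
0\le r,r'\le\tfrac y2,\qquad 0\le B_s\le y,\qquad 0.36\le A_s\le0.77,\qquad w\ge1.4\,y .
\end{equation}
For the last bound, use $w_1(0)\ge0.55-0.18$. Also $0<A_0\le0.41$. For $s\ge1$, the increments (\ref{V}) lie in $[0,1.6]$.

By (\ref{A}), $\Lambda_s(f,f)=\Lambda_s(f,4f)=0$. Moreover, for all $s\ge0$,
\begin{equation}\label{lattice}
\Lambda_s(F,2F)=0,\qquad \Lambda_s(2F,4F)=\tfrac43w+\tfrac19(4r-r')>0 .
\end{equation}
So (a) holds at powers of two.

\subsubsection{The functions between powers of two}

General states have arbitrary values of $f$, so the inequalities must be extended to all real arguments. Call $[2^\delta,2^{\delta+1}]$ a \emph{cell}, and write $f=2^\delta(1+\theta)$ on it. Let
\[
\beta(f)=\log_2(1+\theta)-\theta\ge0 .
\]
The function $m(\theta)=(1+\theta)\beta$ vanishes at 0 and 1, and $m'''<0$. Hence $m(\theta)/(\theta(1-\theta))$, which is minus a second divided difference, increases from $m'(0)=1/\ln2-1$ to $-m'(1)=2-1/\ln2$. Therefore
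\begin{equation}\label{bump}
0.44\,\theta(1-\theta)\le(1+\theta)\beta\le0.56\,\theta(1-\theta).
\end{equation}

Extend $B_s$ affinely in $f$ on each cell. Extend $V_s$ affinely and add $\kappa_s\beta$, where $\kappa_0=0$ and $\kappa_s=2\cdot4^{-s}$ for $s\ge1$. Keep (\ref{A}) as the definition of $A_s$. Since $\beta(4f)=\beta(f)$, the function $A_s$ is affine on each cell. The bounds on $A_s$ and $B_s$ persist. Property (c) follows from $\beta\ge0$, $0\le B_s\le\frac14$ and the bounds on the increments.

\emph{Proof of (a).} On a cell, $B_s$ has constant term $b=2B_s(2^\delta)-B_s(2^{\delta+1})\ge-y$. For $s\ge1$ and $f\le f'$,
\[
f'^2\,\frac{\partial^2\Lambda_s}{\partial f'^2}=-\frac{\kappa_s}{\ln2}-\frac{8bf}{3f'}\le\Big(\frac83-\frac2{\ln2}\Big)y<0 .
\]
For $s=0$ this derivative is zero. So $\Lambda_s$ is concave in $f'$ on each cell, and it vanishes at $f'=f$ and $f'=4f$. It is thus enough to consider $f'$ a power of two.

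Fix such an $f'$, and let $f$ range over a cell contained in $[f'/4,f']$. Then
\[
(1+\theta)\Lambda_s=Q(\theta)-\kappa_s(1+\theta)\beta,
\]
where $Q$ is a quadratic polynomial with $Q(0),Q(1)\ge0$ by (\ref{lattice}). Its leading coefficient is at most $-c$, where $c$ is the increment of $V_s-A_s$ across the cell. By (\ref{V}) and (\ref{Aval}),
\[
c=\begin{cases}
\frac43w+\frac13p-\frac89r-\frac19r' & \text{on }[F,2F],\\[2pt]
\frac83w-\frac43p+\frac89r+\frac19r' & \text{on }[2F,4F].
\end{cases}
\]
For $s\ge1$, (\ref{bounds}) gives $c\ge1.36\,y>0.56\,\kappa_s$. For $s=0$ we have $c>0=\kappa_0$. As $Q\ge c\,\theta(1-\theta)$, (\ref{bump}) proves (a).

\emph{Proof of (b).} On a cell, $\Psi_s-\Phi_{s+1}$ is the sum of an affine function and $\tau_s\beta+Z/f$. Here $\tau_0=1-\kappa_1=\frac12$, $\tau_s=\kappa_s-\kappa_{s+1}=d_s$ for $s\ge1$, and
\[
Z=d_s\big[2A_s(2^\delta)-A_s(2^{\delta+1})\big]+2B_{s+1}(2^\delta)-B_{s+1}(2^{\delta+1}).
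\]
The difference vanishes at both ends of the cell, so
\[
\Psi_s-\Phi_{s+1}=\tau_s\beta-2^{-\delta}Z\,\frac{\theta(1-\theta)}{2(1+\theta)} .
\]
By (\ref{bump}) it suffices to show that $2^{-\delta}Z\le0.88\,\tau_s$.

Let $s\ge1$. For $\delta=0$ we have $Z/d_s\le2(0.57)-0.36=0.78$. For $\delta\ge1$ we have $2^{-\delta}Z/d_s\le\frac12(1.54-0.36+\frac13)<0.76$.

Let $s=0$. By (\ref{Aval}), the square bracket in $Z$ equals $\frac43w_0(\lfloor\delta/2\rfloor)$, so $Z\le2w_0(\lfloor\delta/2\rfloor)+2B_1(2^\delta)$. Hence $2^{-\delta}Z$ is at most $0.41$ for $\delta=0$, at most $0.33$ for $\delta=1$, and at most $0.29$ for $\delta\ge2$. All three are below $0.88\,\tau_0=0.44$. This completes the proof of Proposition~\ref{pot}. \qed

\subsection{Sums over all bipartitions}

The searches in \cite{Brown,Borras,Tapiador} add up the entanglement of all bipartitions. For even $n$ we can treat this sum as well.

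\begin{corollary}
Let $n=2k\to\infty$.
\begin{enumerate}
\item For $2\le\alpha\le\infty$, the least total deficit of a pure state, summed over the smaller sides of all bipartitions, is $(c_*+o(1))\binom nk$, where
\[
c_*=D_0+2\sum_{s\ge1}D_s=0.5369\ldots
\]
\item Among states with all marginals flat, which include all stabilizer states, the largest value of $E_{\mathrm{NPT}}^{\mathrm{norm}}$ tends to
\[
\tfrac13\Theta_0(1)+\tfrac23\sum_{s\ge1}2^{-s}\Theta_s(1)=0.8983\ldots
\]
\end{enumerate}
Both optima are attained asymptotically by states with coefficients $\pm2^{-n/2}$.
\end{corollary}

\begin{proof}
There are $c_s\binom nk$ cuts whose smaller side has $k-s$ qubits, where $c_0=\frac12$, and $c_s\le1$ tends to 1 for each fixed $s\ge1$. The total deficit is at least $\binom nk\sum_sc_s\E\log_2f_s$, with equality for flat marginals. Proposition~\ref{even}, applied to finitely many terms, gives the lower bound. For the code state the terms are dominated by $2\cdot4^{-s}$, by Lemma~\ref{code}, and this gives attainment.

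For flat marginals,
\[
E_{\mathrm{NPT}}^{\mathrm{norm}}=\frac{\sum_sc_s2^{-s}\,\E f_s^{-1}}{\sum_sc_s2^{-s}}+o(1).
\]
The denominator tends to $\frac32$, and the terms are dominated by $2^{-s}$. Now apply Proposition~\ref{even} with $\gamma=1$.
\end{proof}

\subsection{Comparison with typical states}

On a balanced cut, a Haar-random state has an asymptotic R\'enyi-2 deficit of 1 bit for even $n$, and of $\log_2\frac32\approx0.585$ bits for odd $n$ \cite{Lubkin}. The optimal values $0.6338$ and $0.3992$ are smaller by a constant, although Haar-random states asymptotically minimise the mean purity.

For even $n$ the simple states also beat typical ones on other measures. Their von Neumann deficit is $0.6338$ bits, against Page's $0.7213$ \cite{Page}. Their mean negativity on balanced cuts is a fraction $\Theta_0(1)=0.7653\ldots$ of the maximum, against about $0.72$ \cite{Datta}. For odd $n$, however, Page's deficit is $0.3607$ bits. Theorem~\ref{main} therefore cannot be extended to $\alpha=1$.

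\section{Conclusions and future work}

We have determined, up to $o(1)$ and for both parities, the largest mean R\'enyi entropy of order $\alpha\ge2$ that a state of many qubits can have across its balanced cuts. States with coefficients $\pm1$ attain it. No search is needed to find them: the average deficit of the code state meets a lower bound valid for every state, so by Markov's inequality almost every code state is asymptotically optimal.

The results are asymptotic, and they give no new values for 7 or 8 qubits. The optimum over all states remains open for the von Neumann entropy and for the negativity; for the latter we have settled only states with flat marginals and even $n$. Two further problems are to treat the sum over all bipartitions for odd $n$, and to find a deterministic family of optimal states.

\end{document}
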